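\documentclass[pra,onecolumn,aps,amsmath,amssymb,amsfonts]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Reactive collisions under confinement of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reactive van der Waals collisions in quasi-one- and quasi-two-dimensional traps without assuming that the van der Waals length is small compared with the trap size. For any confinement, and with all partial waves included, the complex threshold scattering length is fixed exactly by its universal value and by one probability distribution of resonance phases. The reactive rate therefore lies between $y$ and $1/y$ times the universal rate, where $y$ is the short range loss parameter. The known pseudopotential formulas correspond to a distribution concentrated at one point. We solve the opposite limit of strong confinement analytically, for any reactivity $y>0$ and any fixed number of open transverse modes. Each reflection from short range then squeezes the transverse motion by a universal amount. In a tube, the reflected pair stays in the transverse ground state with probability $1/2$. Even and odd waves acquire the same scattering length, and it differs from that of a purely one-dimensional model however tight the trap is.
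\end{abstract}

\maketitle

\section{Introduction}

The rates of chemical reactions below one microkelvin are largely set by long range forces~\cite{Ospelkaus}. Quantum defect theory reduces the short range dynamics to two numbers, a loss parameter $y$ and a reduced scattering length $s$~\cite{IJ}. Since molecules are often held in the tubes or layers of an optical lattice, one also needs to know how a trap changes these rates. Micheli \emph{et al.}~\cite{Micheli} treated the universal case $y=1$. Idziaszek, Jachymski and Julienne~\cite{IJJ} then found analytic quasi-1D and quasi-2D scattering lengths and rate constants for all $y$ and $s$. These formulas require the van der Waals length $\bar a$ to be much smaller than the oscillator length $d$. This can fail. LiCs has $\bar a\approx30$~nm~\cite{JHI} and $d\approx38$~nm in a 100~kHz trap, and the range of an atom-ion potential can be several times $d$~\cite{ICZ}.

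In this work we drop the condition $\bar a\ll d$. We first obtain an exact expression, Eq.~\eqref{exact}, for the dependence of the confined scattering length on $y$ and $s$ at any $\bar a/d$. It contains the formulas of Ref.~\cite{IJJ} as its simplest case and gives sharp bounds on the reactive rate. We then evaluate it explicitly for $\bar a\gg d$, Eq.~\eqref{strong}. In this limit the number of contributing partial waves diverges, and the closed transverse channels remain important.

The pseudopotential theory of confined scattering~\cite{Olshanii,Petrov} has been refined to include the effective range and higher partial waves~\cite{Naidon,Hess,Jachymski}, but it still relies on the smallness of $\bar a/d$. Without this separation of scales, the problem has been studied numerically for universal molecular collisions~\cite{JHI,Simoni} and for elastic atom-ion collisions~\cite{ICZ,Melezhik}. We are not aware of an earlier analytic solution for strong confinement. Several of our tools are known. Multiple reflection formulas are standard in quantum defect theory~\cite{Gao,Granger}. For a single partial wave they give a Fabry-Perot, or M\"obius, dependence on the short range amplitude~\cite{IJ,Son,Camblong}, from which the one-channel version of our bounds follows. The link between return amplitudes and bounded analytic functions is taken from Ref.~\cite{GVWW}, and the treatment of a time-dependent oscillator from Ref.~\cite{Husimi}.

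Section~\ref{sec:exact} defines the model and derives the exact results. Section~\ref{sec:strong} solves the strong confinement limit. Sections~\ref{sec:1D} and~\ref{sec:2D} give the scattering lengths and rates in quasi-1D and quasi-2D, and Section~\ref{sec:end} concludes.

\section{Reactive scattering at arbitrary confinement}
\label{sec:exact}

With energies expressed in units where $\hbar^2/2\mu=1$, the relative motion obeys
\beq
\label{schr}
\left[-\nabla^2-\frac{\beta^4}{r^6}+\frac{r_\perp^2}{d^4}\right]\Psi=E\Psi .
\eeq
Here $\mu$ is the reduced mass, $d=\sqrt{\hbar/\mu\omega}$, $\beta=(2\mu C_6/\hbar^2)^{1/4}$ and $\bar a=2\pi\beta/\Gamma(1/4)^2$. The confined coordinate $\mathbf r_\perp$ has $c$ components. In a tube $c=2$ and the free distance is $r_\parallel=|z|$. In a layer $c=1$ and $r_\parallel=\rho$.

At small $r$ the solutions consist of an incoming and an outgoing wave,
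\beq
\label{inner}
\Psi\to\frac{\sqrt r}{\beta}\left[A(\hat{\mathbf r})\,e^{ix}+B(\hat{\mathbf r})\,e^{-ix}\right],\qquad x=\frac{\beta^2}{2r^2},
\eeq
where $A$ and $B$ are square integrable on the unit sphere. The reaction enters through the boundary condition
\beq
\label{bc}
B=\xi A,\qquad \xi=e^{3\pi i/4}\eta,\qquad \eta=\frac{1-y}{1+y}\,\frac{s-1+i}{s-1-i},
\eeq
which is the same for all partial waves. The short range reaction probability is $P_{\rm re}=1-|\xi|^2=4y/(1+y)^2$, and we assume $0<y\le1$. In free space, the zero energy $s$ wave satisfying Eq.~\eqref{bc} is $r\Psi\propto\sqrt r\,[H^{(1)}_{1/4}(x)+\eta H^{(2)}_{1/4}(x)]$. Its scattering length is $\bar a[1-i(1+\eta)/(1-\eta)]$, which is the expression used in Refs.~\cite{IJ,IJJ}. The model is thus the same as theirs.

At the lowest threshold we define the complex scattering ``length'' $a$ in each symmetry channel by
\beq
\label{outer}
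\Psi\to\phi_0(r_\perp)\times
\begin{cases}
(|z|-a)/\sqrt2, & \text{1D, even},\\
\mathrm{sgn}(z)\,(|z|-a)/\sqrt2, & \text{1D, odd},\\
[\ln(\rho/\beta)-a]/\sqrt{2\pi}, & \text{2D, } m=0,\\
e^{\pm i\varphi}(\rho-a/\rho)/\sqrt{4\pi}, & \text{2D, } m=\pm1,
\end{cases}
\eeq
where $\phi_0$ is the normalized transverse ground state. For small wave numbers $p$ (1D) and $q$ (2D), the quantities $\tilde a$ of Ref.~\cite{IJJ} are
\beq
\tilde a_+=-\frac1a,\qquad \tilde a_-=p^2a,\qquad
\frac1{\tilde a_0}=-\frac2\pi\left(a+\ln\frac{q\beta e^{\gamma}}2\right),\qquad
\tilde a_{\pm1}=\frac{\pi q^2a}4,
\eeq
with $\gamma$ Euler's constant. Hence $a$ determines both the elastic and the reactive rates. With $b=-\mathrm{Im}\,a$, the latter are
\beq
\label{rates}
\mathcal K^{\rm 1D}_\pm=\frac{2g\hbar p^2}{\mu}\,b,\qquad
\mathcal K^{\rm 2D}_0=\frac{2\pi g\hbar}{\mu}\,\frac{b}{|a+\ln(q\beta e^\gamma/2)-i\pi/2|^2},\qquad
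\mathcal K^{\rm 2D}_{\pm1}=\frac{\pi g\hbar q^2}{\mu}\,b,
\eeq
where $g=2$ for identical particles and $g=1$ otherwise. A subscript $u$ will denote the universal case $\xi=0$ in the same trap. In every channel $\mathcal K/\mathcal K_u\to b/b_u$ at threshold, although for $m=0$ the approach is logarithmic.

\subsection{Exact scattering length}

Take two threshold solutions of Eq.~\eqref{schr}, with no condition yet imposed on $B$. The integral of $\Psi_1^*\nabla\Psi_2-\Psi_2\nabla\Psi_1^*$ is the same over every surface enclosing the origin. Evaluating it with Eqs.~\eqref{inner} and~\eqref{outer} gives
\beq
\label{green}
a_2-a_1^*=-2i\left(\langle A_1|A_2\rangle-\langle B_1|B_2\rangle\right).
\eeq
For the universal solution $B=0$, so $b_u=\|A_u\|^2$. We set $|e\rangle=A_u/\|A_u\|$.

Next consider solutions that lack the growing term in Eq.~\eqref{outer}. For two such solutions the left side of Eq.~\eqref{green} is replaced by zero. The outgoing amplitude therefore determines the incoming one, $A=RB$, and the operator $R$ preserves scalar products. Time reversal interchanges the roles of $A$ and $B$, so $R$ is unitary. It describes reflection from the whole long range region, trap included, and is independent of $y$ and $s$. As usual in scattering theory, we take for granted that a solution exists for each prescribed source.

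The physical solution differs from the universal one by a solution of this second kind. Thus $A=A_u+RB$, and Eq.~\eqref{bc} gives $A=(1-\xi R)^{-1}A_u$. Equation~\eqref{green}, applied to the universal and the physical solution, reads $a=a_u^*-2i\langle A_u|A\rangle$. Combining the two relations, we find
\beq
\label{exact}
a=\re a_u-ib_u\,\mathcal F(\xi),\qquad
\mathcal F(\xi)=\langle e|\frac{1+\xi R}{1-\xi R}|e\rangle=\int\frac{1+\xi e^{i\chi}}{1-\xi e^{i\chi}}\,dw(\chi).
\eeq
Here $w$ is the spectral measure of $R$ in the state $|e\rangle$, a probability distribution on the circle. Nothing has been assumed about $\beta/d$, and no partial wave has been dropped. The threshold rate is
\beq
\label{poisson}
\frac{\mathcal K}{\mathcal K_u}=\int\frac{1-|\xi|^2}{|1-\xi e^{i\chi}|^2}\,dw(\chi)
=1+2\,\re\sum_{k\ge1}t_k\,\xi^k,\qquad t_k=\langle e|R^k|e\rangle .
\eeq
A point mass of $w$ at $\chi$ makes $a$ diverge in the lossless system when $\xi=e^{-i\chi}$. For odd waves and for $m=\pm1$ these poles are the confinement-induced resonances. Equation~\eqref{poisson} shows that reactions broaden all of them with the same kernel. In Ref.~\cite{IJJ} each $a$ is a M\"obius function of $\xi$, so $w$ is a single point. For example, in the even 1D channel this point lies at $s=0$.

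\subsection{Bounds on the reactive rate}

The kernel in Eq.~\eqref{poisson} ranges from $y$ to $1/y$, and its mean over $\arg\xi$ is one. At every confinement strength, therefore,
\beq
\label{bounds}
y\le\mathcal K/\mathcal K_u\le1/y,\qquad \langle\mathcal K\rangle_{\arg\xi}=\mathcal K_u .
\eeq
Both bounds are reached in the pseudopotential limit.

They also hold when $\xi$ is replaced by an operator $\hat\xi$ that depends on the partial wave or mixes partial waves within the symmetry channel. We only need $\|\hat\xi\|\le|\xi|$, meaning that every incoming state reacts with probability at least $P_{\rm re}$. Equation~\eqref{exact} then holds with $\xi R$ replaced by $X=R\hat\xi$. The upper bound follows from $\|(1+X)(1-X)^{-1}\|\le1/y$. For the lower one, put $v=(1-X)^{-1}e$. Then $\re\mathcal F=\|v\|^2-\|Xv\|^2\ge(1-|\xi|^2)/(1+|\xi|)^2=y$.

For scalar $\xi$ the bounds tighten once $C=|t_1|$ is known. Write $\mathcal F=(1+f)/(1-f)$. Since $\re\mathcal F>0$, the function $f$ maps the unit disk into itself, with $f(0)=0$ and $f'(0)=t_1$. The Schwarz-Pick inequality for $f/\xi$ gives $|f|\le|\xi|(|\xi|+C)/(1+C|\xi|)$. It follows that
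\beq
\label{bounds2}
y_*\le\mathcal K/\mathcal K_u\le1/y_*,\qquad y_*=\frac{2y}{1+C+(1-C)y^2}.
\eeq

\section{Strong confinement}
\label{sec:strong}

We now calculate $R$, $|e\rangle$ and $a_u$ for $\beta\gg d$ by matched asymptotic expansions. We set $d=1$ in this section. The relevant transverse states $|n\rangle$ are the symmetric ones with $2n$ quanta. They have energy $\epsilon_n=4n+c$ and $\langle r_\perp^2\rangle=2n+c/2$, and we write $\kappa_n^2=\epsilon_n-E$.

Three scales separate. The transverse curvature of the interaction competes with the trap at $r\sim\beta^{1/2}$. The closed channels have their turning points at $r\sim\beta^{2/3}$. The open channel undergoes quantum reflection at $r\sim\beta$.

\subsection{Inner region}

Let $A$ and $B$ in Eq.~\eqref{inner} depend on $r$ through $\tau=r^4/4\beta^2$. Physically, $\tau/\omega$ is the time of flight from the origin. Inserting the outgoing wave into Eq.~\eqref{schr} gives, without approximation,
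\beq
\label{envelope}
2i\partial_\tau B=\left(\frac{L^2}{r^2}+r_\perp^2-E\right)B
-\frac1{\beta\sqrt\tau}\left(8\tau^2\partial_\tau^2+12\tau\partial_\tau+\frac38\right)B,
\eeq
where $L$ is the angular momentum. The incoming wave obeys the same equation with $i\to-i$.

Let $\boldsymbol\vartheta$ be the $c$-component angle measured from the axis of the tube or the plane of the layer, and put $\mathbf Q=\sqrt{2\beta}\,\boldsymbol\vartheta$. Since $r^2=2\beta\sqrt\tau$,
\beq
\frac{L^2}{r^2}=-\frac{\nabla_Q^2}{\sqrt\tau}+O\!\left(\frac1{\beta\sqrt\tau}\right),\qquad
r_\perp^2=\sqrt\tau\,Q^2+O\!\left(\frac{\sqrt\tau}{\beta}\right).
\eeq
The remainders and the last term of Eq.~\eqref{envelope} are of order $1/\beta$ and are integrable at $\tau=0$, so we drop them. We assign negative $\tau$ to the incoming wave and define $\psi=A$ for $\tau<0$ and $\psi=B/\xi$ for $\tau>0$. The boundary condition~\eqref{bc} then says that $\psi$ is continuous, and the two waves obey one equation,
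\beq
\label{osc}
2i\partial_\tau\psi=\left(-\frac{\nabla_Q^2}{M}+MQ^2-E\right)\psi,\qquad M=|\tau|^\sigma,\quad\sigma=\frac12 .
\eeq
This is an oscillator of constant frequency whose mass vanishes at the moment of impact. The parameter $\beta$ has disappeared from it. The wave occupies angles $\vartheta\sim\beta^{-1/2}$ and hence contains of order $\beta^{1/2}$ partial waves. For a real potential, Eq.~\eqref{bc} requires the chemical region to be small compared with $\sqrt{\beta d}$.

For large $|\tau|$ the mass changes adiabatically and $\mathbf r_\perp=\sqrt M\,\mathbf Q$, so
\beq
\label{adiab}
\psi\to\sum_n h_n^\pm\,e^{-i\kappa_n^2\tau/2}\,M^{c/4}\phi_n(\sqrt M\,Q),\qquad\tau\to\pm\infty .
\eeq
We define the unitary maps $W_\pm$ by $\psi(0)=W_-h^-$ and $h^+=W_+\psi(0)$. The complete passage is $U=W_+W_-$. It is independent of $E$, which only contributes a phase that has been factored out in Eq.~\eqref{adiab}.

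To find $U$ we solve the classical equation $(Mu')'+Mu=0$, keeping $\sigma\in[0,1)$ general. With $u$ and $Mu'$ continuous at $\tau=0$, the even and odd solutions are
\beq
u_e=|\tau|^{\lambda}J_{-\lambda}(|\tau|),\qquad
u_o=\mathrm{sgn}(\tau)\,|\tau|^{\lambda}J_{\lambda}(|\tau|),\qquad\lambda=\frac{1-\sigma}2 .
\eeq
Up to a common constant, $\sqrt M u_e\to\cos(\tau\mp\delta)$ and $\sqrt Mu_o\to\sin(\tau\pm\delta)$ as $\tau\to\pm\infty$, where $\delta=\pi\sigma/4$. The combination $e^{i\delta}u_e+ie^{-i\delta}u_o$, divided by $\cos2\delta$, therefore connects
\beq
e^{i\tau}\quad(\tau\to-\infty)\qquad\text{with}\qquad
e^{i\tau}\sec2\delta+i\,e^{-i\tau}\tan2\delta\quad(\tau\to+\infty).
\eeq
The Heisenberg equations are the same linear equations. Each transverse annihilation operator thus transforms as $\hat a_j\to\hat a_j\cosh\Lambda+i\hat a_j^\dagger\sinh\Lambda$, with $\cosh\Lambda=\sec2\delta$.

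This fixes $U$ up to a phase. The phase follows from the exact solution $u^{-1/2}\exp(iMu'Q^2/2u)$ for each direction, whose final overlap with the ground state is $(\cosh\Lambda)^{-1/2}$. The root is positive by continuity from $\sigma=0$, where $U=1$. For $\sigma=1/2$ we obtain the squeezing operator
\beq
\label{U}
U=\exp\Big[\frac{i\Lambda}2\sum_{j=1}^c\big(\hat a_j^{\dagger2}+\hat a_j^2\big)\Big],\qquad\cosh\Lambda=\sqrt2 .
\eeq
Normal ordering gives its matrix elements. With $N_n^2=\Gamma(n+c/2)/[n!\,\Gamma(c/2)]$,
\beq
\label{Umat}
\sum_{n,n'}N_nN_{n'}U_{nn'}\,v^nv'^{\,n'}=\left[\sqrt2\,(1-vv')-i(v+v')\right]^{-c/2},\qquad
U_{n0}=U_{0n}=i^nN_n\,2^{-n/2-c/4}.
\eeq

\subsection{Outer region}

For $r_\parallel\gg\beta^{1/2}$ we expand the interaction in $r_\perp/r_\parallel$. Writing $r$ for $r_\parallel$, the reduced radial function in channel $n$ satisfies
\beq
\label{channel}
u_n''+(k^2+\Delta)u_n=0,\qquad k^2=\frac{\beta^4}{r^6}-\kappa_n^2,\qquad
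\Delta=-\frac{4\nu^2-1/4}{r^2}-\frac{3\beta^4(2n+c/2)}{r^8}.
\eeq
Here $\nu=1/4$ in a tube and $\nu=|m|/2$ in a layer. The $r^{-8}$ term also couples $n$ to $n\pm1$. The values of $k^2$ in these channels differ by $4$ at every $r$, so the coupling has no point of stationary phase and causes no real transitions at any algebraic order in $1/\beta$. Its second order shift, like the higher terms omitted from $\Delta$, changes the phases below by $O(\beta^{-2})$.

A closed channel has a turning point at $r_n=(\beta^4/\kappa_n^2)^{1/6}$. On the inner side of it, the decaying solution is proportional to
\beq
\label{wkb}
k^{-1/2}\cos\left(x+\kappa_n^2|\tau|/2+\Phi_n-\pi/4+\dots\right),\qquad
\Phi_n=\int_0^{r_n}\left[k+\frac{\Delta}{2k}-\frac{(\partial_rk^2)^2}{32k^5}\right]dr .
\eeq
The last term is the second order WKB correction~\cite{Dunham}. The integrals are finite parts, and the dots stand for nonzero powers of $r$. With $r=r_nv$ they reduce to Euler integrals $\int_0^1v^j(1-v^6)^l\,dv$. For $(j,l)=(-3,\frac12)$, $(1,-\frac12)$, $(-5,-\frac12)$ and $(1,-\frac52)$ these equal $-I_1$, $I_2$, $I_2/4$ and $7I_2/27$, where
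\beq
I_1=\frac{\sqrt\pi\,\Gamma(2/3)}{4\,\Gamma(7/6)}\approx0.647,\qquad
I_2=\frac{\sqrt\pi\,\Gamma(1/3)}{6\,\Gamma(5/6)}\approx0.701 .
\eeq
The ratio $D_n$ of the incoming to the outgoing amplitude in Eq.~\eqref{wkb} is then
\beq
\label{Dn}
D_n=-ie^{2i\Phi_n},\qquad
\Phi_n=-I_1(\kappa_n\beta)^{2/3}-\frac{I_2}{(\kappa_n\beta)^{2/3}}\left[\frac16+2\nu^2+\frac38\kappa_n^2\left(2n+\frac c2\right)\right].
\eeq
Without the last term in the bracket, this is the known phase of a bound van der Waals channel~\cite{LeRoy,Raab}. At the lowest threshold $\kappa_n=2\sqrt n$.

In the open channel at threshold, the $r^{-8}$ term is a correction of relative order $\beta^{-2}$. The solution with no growing part is $\sqrt r\,J_\nu(x)\propto r^{3/2}\cos(x-\pi\nu/2-\pi/4)$. Hence
\beq
\label{D0}
D_0=e^{-i\pi(\nu+1/2)} .
\eeq

\subsection{Matching}

The inner and outer expansions overlap for $1\ll|\tau|\ll\beta^{2/5}$. In this range $x=\beta^2/2r_\parallel^2-r_\perp^2/8|\tau|+\dots$, so the spherical waves~\eqref{adiab} go over into the channel waves~\eqref{wkb}. The remaining powers of $\tau$ are common to both expansions. For instance, both give the outgoing wave the additional phase $3(2n+c/2)/32\tau$. The terms dropped from Eq.~\eqref{envelope} grow as half-integer powers of $\tau$. They produce no logarithms and change the matching constants by $O(1/\beta)$.

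Let $D$ be the diagonal unitary operator with entries $D_n$. A wave leaving the origin is propagated by $W_+$, reflected by $D$, and brought back by $W_-$. Thus $R=W_-DW_+$. The universal solution enters in the ground mode alone, so $|e\rangle=W_-|0\rangle$ up to a phase. It follows that $t_k=\langle0|(DU)^k|0\rangle+O(d/\beta)$ for each fixed $k$, and Eq.~\eqref{exact} becomes
\beq
\label{strong}
a=\re a_u-ib_u\,\langle0|\frac{1+\xi DU}{1-\xi DU}|0\rangle .
\eeq

Our expansions were made at fixed $n$, and this is sufficient. The operator $U^\dagger\hat nU$ is quadratic in the ladder operators, and $D$ commutes with $\hat n$. Every moment of $n$ in the state $(DU)^k|0\rangle$ is therefore bounded independently of $\beta$, while the neglected terms grow only as powers of $n$. Also $|t_k|\le1$, both in the exact problem and in Eq.~\eqref{strong}. The terms with $k>k_0$ thus contribute at most $2|\xi|^{k_0+1}/(1-|\xi|)$ to $\mathcal F$, whatever the value of $\beta$. The error in $\mathcal F$ consequently vanishes as $\beta/d\to\infty$ for every fixed $y>0$, more slowly when $y$ is small.

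\subsection{Universal scattering length}

For $\xi=0$ the inner region returns no wave, and only Eq.~\eqref{channel} with $n=0$ is needed. To treat its $r^{-8}$ term we continue $\beta^2\to i\tilde\beta^2$, which turns the absorbed wave $e^{ix}$ into the decaying solution of a repulsive potential~\cite{Frank}. The unperturbed solution is then $u_0\propto\sqrt r\,K_\nu(\tilde\beta^2/2r^2)$. Its behavior at large $r$ gives
\beq
\label{pure}
a=\tilde\beta\,\frac{\Gamma(3/4)}{2\Gamma(5/4)}\quad(\text{1D}),\qquad
a=\ln\frac{\tilde\beta}{2\beta}+\frac\gamma2\quad(m=0),\qquad
a=\frac{\tilde\beta^2}2\quad(m=\pm1).
\eeq
With $\tilde\beta=e^{-i\pi/4}\beta$ these are the known quantum reflection results in strictly one and two dimensions~\cite{Friedrich,Arnecke}.

To first order, a change $\delta V$ of the potential shifts $a$ in proportion to $\int\delta V\,u_0^2\,dr$. The $r^{-8}$ term is therefore equivalent to a relative change $-(3c/2)\langle r^{-2}\rangle$ of $C_6$, where the average is taken with weight $u_0^2/r^6$. Explicitly,
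\beq
\label{shift}
\langle r^{-2}\rangle=\frac2{\tilde\beta^2}\,\frac{\int_0^\infty v^2K_\nu(v)^2\,dv}{\int_0^\infty vK_\nu(v)^2\,dv}
=\frac i{\beta^2}\,\frac{\pi(1-4\nu^2)\tan\pi\nu}{8\nu}.
\eeq
The last factor equals $3\pi/8$, $\pi^2/8$ and $1$ for $\nu=1/4$, $0$ and $1/2$. The next correction has relative order $d^4/\beta^4$.

\section{Quasi-1D case}
\label{sec:1D}

\subsection{Even and odd scattering lengths}

For $\beta\gg d$ the wave stays in narrow cones around the two half-axes, and Eq.~\eqref{bc} sends it back into the cone it came from. The two sides of the tube decouple, so even and odd waves have the same scattering length. Equations~\eqref{pure} and~\eqref{shift} give
\beq
\label{au1}
a_u=\bar a\left[1-i-\frac{9\pi}{32}(1+i)\frac{d^2}{\beta^2}+O\!\left(\frac{d^4}{\beta^4}\right)\right].
\eeq
For general $y$ and $s$, the scattering length is Eq.~\eqref{strong} with $c=2$, $\nu=1/4$ and $\xi D_0=\eta$.

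A strictly one-dimensional van der Waals model with the same $y$ and $s$ would correspond to $U=1$ and give $a=\bar a[1-i(1+\eta)/(1-\eta)]$. This is the correct limit of a tight tube only for $y=1$, because $U$ does not approach unity as $d\to0$.

\subsection{Rate constants}

The universal rate is
\beq
\mathcal K^{\rm 1D}_{\pm,u}=\frac{2g\hbar p^2\bar a}{\mu}\left(1+\frac{9\pi}{32}\frac{d^2}{\beta^2}+\dots\right).
\eeq
It saturates in a tight trap and is the same for identical bosons and identical fermions. In contrast, the even and odd rates of Ref.~\cite{IJJ}, if continued beyond their range of validity, would vanish as $d^2$ and $d^4$.

For partial absorption we insert $U_{0n}=i^n2^{-(n+1)/2}$ into Eq.~\eqref{poisson}. The first two reflections give
\beq
\label{K1}
\frac{\mathcal K^{\rm 1D}_\pm}{\mathcal K^{\rm 1D}_{\pm,u}}
=1+\sqrt2\,\frac{1-y}{1+y}\,\frac{s(s-2)}{1+(s-1)^2}
+\re\Big[\eta^2+\eta\xi\sum_{n\ge1}\Big(-\frac12\Big)^nD_n\Big]+O(|\xi|^3),
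\eeq
and all higher terms follow from Eqs.~\eqref{Umat} and~\eqref{Dn}. The leading modulation is $\sqrt2$ times weaker than in the pseudopotential limit. It peaks at $|s|=\infty$, whereas for weak confinement the even and odd peaks lie near $s=0$ and $s=2$. The second order term oscillates with the trap frequency through the phases $\Phi_n\propto n^{1/3}(\beta/d)^{2/3}$.

Since $C=1/\sqrt2<1$, the distribution $w$ is no longer a single point. The one resonance of the pseudopotential theory is replaced by the spectrum of the map $DU$. The rate obeys Eq.~\eqref{bounds2} with this value of $C$, whatever the phases $\Phi_n$ are.

\subsection{Transverse excitation}

The same construction applies above threshold, with $N$ open modes. Each open channel is a one-dimensional van der Waals problem with known transmission amplitude $T_n$ and reflection amplitudes $S^u_n$ from outside and $D_n$ from inside~\cite{Gao}. Closed channels have $T_n=0$. For an incident amplitude $h^{\rm in}$, the waves near the center satisfy $h^-=Th^{\rm in}+Dh^+$ and $h^+=\xi Uh^-$. The outgoing amplitude is $S^uh^{\rm in}+Th^+$, so
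\beq
\label{S}
S=S^u+\xi\,T\,U(1-\xi DU)^{-1}\,T .
\eeq
When $p_n\beta\gg1$ in the open channels, quantum reflection is negligible. Then $S^u_n=D_n=0$ and $|T_n|=1$ for $n<N$.

For a pair incident in the ground mode, all further reflections start from the vector $DU|0\rangle$, whose norm is $2^{-N/2}$. The probability of leaving in mode $n$ is therefore
\beq
\label{P1}
|S_{n0}|^2=\frac{1-P_{\rm re}}{2^{\,n+1}}+O(2^{-N/2}).
\eeq
Half of the surviving pairs are excited, and on average each confined direction gains one quantum. These numbers do not depend on $C_6$, the mass, the trap frequency or the short range phase.

With only one open mode, and $p\beta\gg1$, an excited pair cannot escape and must collide again. Let $\Pi_k=\|(DU)^k|0\rangle\|^2$ be the probability that it is still bound after $k$ lossless reflections. The coefficient of $\xi^k$ in $S_{00}$ has squared modulus $\Pi_{k-1}-\Pi_k$. We have $\Pi_0=1$ and $\Pi_1=1/2$. The coefficient of $\xi^2$ has modulus at most $\sum_{n\ge1}2^{-n-1}=1/2$, so $\Pi_2\ge1/4$. Averaging over the short range phase gives
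\beq
\left\langle1-|S_{00}|^2\right\rangle=P_{\rm re}\sum_{k\ge0}|\xi|^{2k}\,\Pi_k\ge P_{\rm re}\left(1+\frac{|\xi|^2}2+\frac{|\xi|^4}4\right).
\eeq
For weakly reactive pairs, the tube thus raises the mean reaction probability by a factor of at least $7/4$. The mechanism resembles the trap-assisted complexes seen in atom-ion collisions~\cite{Pinkas}.

Equation~\eqref{U} also holds in an anisotropic tube, since each direction obeys Eq.~\eqref{osc} with its own scaled time. For a potential $-C_\alpha/r^\alpha$ with $\alpha>2$, we have $M\propto r^2$ and $\tau\propto r^{(\alpha+2)/2}$, so $\sigma=4/(\alpha+2)$. The ground mode then survives one reflection with probability
\beq
|U_{00}|^2=\cos^c\frac{2\pi}{\alpha+2}.
\eeq
For the polarization potential in a static tube this is $1/4$.

\section{Quasi-2D case}
\label{sec:2D}

\subsection{Scattering lengths}

In a layer, $c=1$, and Eqs.~\eqref{pure} and~\eqref{shift} give
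\begin{align}
\label{au2}
a_u&=\frac\gamma2-\ln2-\frac{i\pi}4\left(1+\frac{3\pi}{16}\frac{d^2}{\beta^2}\right)&&(m=0),\\
\label{au3}
a_u&=-\frac{i\beta^2}2-\frac{3d^2}8&&(m=\pm1),
\end{align}
with relative corrections of order $d^4/\beta^4$. For general $y$ and $s$ we use Eq.~\eqref{strong}, with $D_0=-i$ for $m=0$ and $D_0=-1$ for $m=\pm1$. Only one direction is squeezed, so $C=U_{00}=2^{-1/4}$.

\subsection{Rate constants}

To leading order, the universal rates following from Eq.~\eqref{rates} are the strictly two-dimensional ones,
\beq
\mathcal K^{\rm 2D}_{0,u}=\frac{g\hbar}{\mu}\,\frac{\pi^2/2}{\ln^2(q\beta e^{3\gamma/2}/4)+9\pi^2/16},\qquad
\mathcal K^{\rm 2D}_{\pm1,u}=\frac{\pi g\hbar q^2\beta^2}{2\mu}.
\eeq
The second has no correction of order $d^2/\beta^2$, because the shift in Eq.~\eqref{au3} is real. For partial absorption,
\beq
\frac b{b_u}=1+2^{3/4}\,\re(D_0\xi)
+\sqrt2\,\re\Big[D_0\xi^2\sum_{n\ge0}\binom{2n}{n}\Big(-\frac18\Big)^nD_n\Big]+O(|\xi|^3).
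\eeq
The leading modulation peaks at $s=-\sqrt2$ for $m=0$ and at $s=2+\sqrt2$ for $m=\pm1$. The corresponding positions for weak confinement are $s=0$ and $s\approx2$.

Above threshold Eq.~\eqref{S} applies with the two-dimensional channel amplitudes. At fixed $m$, the analog of Eq.~\eqref{P1} is
\beq
|S_{n0}|^2=\frac{1-P_{\rm re}}{\sqrt2}\binom{2n}{n}\frac1{8^n}+O(2^{-N/2}).
\eeq

\section{Conclusion}
\label{sec:end}

We have extended the quantum defect theory of confined reactive collisions beyond the condition $\bar a\ll d$. Equations~\eqref{exact}--\eqref{bounds2} are exact within the model at every confinement strength. For $\bar a\gg d$, Eqs.~\eqref{strong}, \eqref{au1}, \eqref{au2} and~\eqref{au3} give the threshold scattering lengths, and hence the elastic and reactive rates, in terms of $y$, $s$ and $\beta/d$. Equation~\eqref{S} covers several open modes. A tight trap does not freeze the transverse motion: each reflection squeezes it by an amount that depends only on the exponent of the potential.

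The strong confinement formulas are asymptotic. Their error orders come from the matched expansion and are not rigorous bounds, and we have not compared them with numerical solutions. They do not locate individual narrow resonances at $y=0$. For $\bar a\sim d$, where the heavier polar molecules lie, the exact results apply, but we have no closed form for $a_u$ or $w$. There, a single calculation of these two objects would give the threshold rates for all $y$ and $s$.

\end{document}
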